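\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\PBT}{\mathcal{PBT}}
\newcommand{\MBT}{\mathcal{MBT}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Bubbling limits of polarized K3 surfaces]{Bubbling limits of polarized K3 surfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Tazoe's theorem that the period mapping determines the bubbling tree of a non-collapsing family of polarized K3 surfaces.
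One estimate on K\"ahler potentials compares the Ricci-flat metrics with Kronheimer's metrics, and the tree follows by induction on the rank of the singularity.
Neither the compactness theory of Einstein metrics nor a Torelli theorem is used.
The proof also places every bubble along a holomorphic section.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a non-collapsing sequence of polarized K\"ahler--Einstein manifolds $(X_j,g_j)$.
Donaldson--Sun \cite{DS} proved that its Gromov--Hausdorff limits are projective varieties, and that the pointed limits of $(X_j,c_j^2g_j,p_j)$ with $c_j\to\infty$, the \textit{bubbling limits}, are affine varieties.
When the $X_j$ are fibers of a flat family, Sun \cite{Sun} and de Borbon--Spotti \cite{dBS} proposed that the bubbling limits can be read off from the family, and Odaka \cite{Odaka} constructed algebraic candidates for them.

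For K3 surfaces acquiring ADE singularities, the unrescaled limit is the central fiber with its orbifold metric, by Kobayashi--Todorov \cite{KT}.
De Borbon--Spotti \cite{dBS} computed the bubbling limits of the Gibbons--Hawking local models of type $A$.
Tazoe \cite{Tazoe} then determined them for the K3 metrics themselves, for all ADE types.
The present paper gives a new proof of this theorem.

The statement compares two trees.
Let $(\X,\mathcal L)\to\Delta$ be a flat proper family of polarized K3 surfaces over a disc, which we shrink freely.
Suppose that $X_t$ is smooth for $t\ne0$ and that $X_0$ has ADE singularities.
As in \cite{Tazoe}, we make a base change, if needed, so that $\X$ has a simultaneous resolution.
Let $g_t$ be the Ricci-flat metric with K\"ahler form $\omega_t\in c_1(L_t)$.
Choose holomorphic volume forms $\Omega_t$ depending holomorphically on $t$, with $\omega_0^2=\frac12\Omega_0\wedge\overline\Omega_0$.
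Fix a singular point $x_0\in X_0$.
The exceptional curves over $x_0$ span the lattice $\h_\Z$ of an irreducible root system $R$.
Let $\zeta(t)$ be the orthogonal projection of the period $[\Omega_t]$ to $\h=\h_\Z\otimes\C$.

The vertices $v$ of the \textit{period bubbling tree} $\PBT_\zeta$ are irreducible subsystems $R_v\subset R$, ordered by inclusion and determined as follows.
\begin{itemize}
\item The root of the tree is $R$.
\item Given $R_v$, let $\pi_{R_v}$ be the orthogonal projection to its complex span, and write
\[
\pi_{R_v}\zeta(t)=t^{k_v}\zeta_v+O(t^{k_v+1}),\qquad \zeta_v\neq0 .
\]
The vertex $v$ is labelled by the line $[\zeta_v]$, and its children are the irreducible components of $R_v\cap\zeta_v^\perp$.
\end{itemize}
The labelled tree does not depend on how $\Omega_t$ is normalized.

The \textit{metric bubbling tree} $\MBT_{x_0}$ is built from pairs $(\sigma,c)$.
Here $\sigma$ is a section of $\X\to\Delta$ through $x_0$, and $c(t)>0$ tends to $\infty$ as $t\to0$.
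We require that $(X_t,c(t)^2g_t,\sigma(t))$ converge to a space which is not a metric cone (about any point).
Put
\[
(\sigma_1,c_1)\ge(\sigma_2,c_2)\iff c_1/c_2\ \text{ and }\ c_1\,d_{g_t}(\sigma_1,\sigma_2)\ \text{ are bounded as }t\to0 .
\]
Then $\MBT_{x_0}$ is the poset obtained by identifying two pairs when each is $\ge$ the other.
Identified pairs have the same limit, up to scale and base point.
Sections may be taken to be continuous, smooth or holomorphic; the proof covers all three conventions.

\begin{Mthm}[Tazoe \cite{Tazoe}; Theorem \ref{thm:main} below]
There is an isomorphism of posets $f:\PBT_\zeta\to\MBT_{x_0}$ under which the bubbling limit $f(v)$ is Kronheimer's ALE orbifold $Y_{\zeta_v}$.
\end{Mthm}

The proof in \cite{Tazoe}, the only earlier one that we know, first extracts an abstract limit and then recognizes it.
It uses the compactness theory of \cite{DS}, the structure theory of four-dimensional Einstein bubbles \cite{Nakajima,BKN,Bando}, and an estimate for the diameters of vanishing cycles.
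It also needs Kronheimer's classification \cite{Kro2} for orbifolds, an extension sketched in \cite[Appendix A]{Tazoe}.

We use none of these.
By versality, a neighborhood of $x_0$ is already a piece of Kronheimer's family.
So $g_t$ and Kronheimer's metric live on the same complex surface, and we can subtract their potentials.
The maximum principle bounds the difference on a ball by its boundary values, whatever bubbling takes place inside.
A Taylor expansion on $\C^2$ then halves the error on a smaller ball (Lemma \ref{lem:improve}).
Iterating, we reach the scale of the first bubble, and the rescaled metrics converge to $Y_{\zeta_v}$ directly.
At each singular point of $Y_{\zeta_v}$ the original situation recurs with smaller rank.

The iteration is of Caffarelli's type \cite{Caf}.
Its form, with Savin's theorem \cite{Savin} and with quadratic harmonic terms absorbed by automorphisms, is taken from Sz\'ekelyhidi \cite{Sz} and Chiu--Sz\'ekelyhidi \cite{CSz}; see also Hein--Sun \cite{HS}.
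Our observation is that it runs uniformly over Kronheimer's family, because the required automorphisms act on every fiber.
The blow-ups we use are those of \cite{dBS,Odaka}, and their relation to periods is discussed in \cite[Section 5]{Tazoe}.
When the first bubble is smooth, a comparison with Kronheimer's family also underlies the gluing construction of Biquard--Rollin \cite{BR}.

Section \ref{sec:prelim} collects the known results that we need.
Section \ref{sec:trees} realizes the period bubbling tree by blow-ups.
Section \ref{sec:main} proves the estimate and the theorem, and Section \ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence notions and the Monge--Amp\`ere equation}

A flat family is a holomorphic product near a regular point of a fiber.
Convergence of functions and tensors on varying fibers is understood in such product charts, on compact subsets of the regular locus of the limit fiber.
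Convergence of pointed K\"ahler surfaces means pointed Gromov--Hausdorff convergence, together with smooth convergence of the K\"ahler structures on the regular locus.

We normalize $dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$, and call a smooth strictly plurisubharmonic function a \textit{potential}.
Two potentials on a surface satisfy
\begin{equation}\label{eq:linear}
dd^c(\phi+\phi')\wedge dd^c(\phi-\phi')=(dd^c\phi)^2-(dd^c\phi')^2 ,
\end{equation}
which is a linear elliptic equation for $\phi-\phi'$.
This gives the \textit{maximum principle}: if $(dd^c\phi)^2\ge(dd^c\phi')^2$ on a compact domain, then $\phi-\phi'$ attains its maximum on the boundary.
We need two other standard facts.

\begin{lem}\label{lem:MA}
Near $0\in\C^2$, consider the equation $(dd^c\phi)^2=\frac12\Omega\wedge\overline\Omega$ for a potential $\phi$ and a holomorphic volume form $\Omega$.
\begin{enumerate}
\item If solutions $(\phi_j,\Omega_j)$ converge uniformly to a solution $(\phi,\Omega)$, then they converge smoothly near $0$.
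\item A bounded potential solving the equation away from $0$ extends as a potential across $0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Omega=h\,dz_1\wedge dz_2$, replacing $z_1$ by $\int_0^{z_1}h\,dz_1$ reduces the equation to $\det(\phi_{a\bar b})=1$.
In (1) these coordinate changes converge, so we may assume this form throughout.

(1) Savin's theorem \cite[Theorem 1.1]{Savin} concerns a degenerate elliptic equation $\mathcal F(D^2u,z)=0$ which is solved by $u=0$, and is smooth and uniformly elliptic near $D^2u=0$.
It gives a uniform interior $C^{2,\alpha}$ bound for all solutions of sufficiently small sup norm.
Apply it to $u=\phi_j-\phi$ and $\mathcal F=\det(\phi_{a\bar b}+u_{a\bar b})-1$, with $\det$ replaced by $0$ outside the positive cone.
Schauder estimates bound the higher derivatives.

(2) Rescale so that $\phi$ is defined on the punctured closed unit ball.
By \cite[Theorem 1.1]{CKNS} there is a potential $\phi'$ on the closed ball with $\det(\phi'_{a\bar b})=1$ and with the same boundary values as $\phi$.
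For $\delta>0$, the maximum principle gives $\phi+\delta\log|z|\le\phi'$ and $\phi'+\delta\log|z|\le\phi$.
Hence $\phi=\phi'$.
\end{proof}

\subsection{Kronheimer's family of ALE gravitational instantons}

Let $\Gamma\subset\mathrm{SU}(2)$ be the finite group of type $R$, and let $W$ be the Weyl group.
Let $K$ be the group of unitary automorphisms of the regular representation $\C[\Gamma]$, modulo scalars.
It acts on $M=(\C^2\otimes\operatorname{End}\C[\Gamma])^\Gamma$ with a quadratic hyperk\"ahler moment map $(\mu_\R,\mu_\C)$.
The central values of $\mu_\C$ are identified with $\h$, and for $\kappa\in\h$ one sets
\[
Y_\kappa=\bigl(\mu_\R^{-1}(0)\cap\mu_\C^{-1}(\kappa)\bigr)/K=\mu_\C^{-1}(\kappa)/\!/K^\C .
\]
The next statement summarizes Kronheimer's construction \cite[Sections 2--4]{Kro1}, \cite{CS} and the classical deformation theory of ADE singularities \cite{Bri,Slo}.

\begin{thm}\label{thm:K}
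\leavevmode
\begin{enumerate}
\item[(K1)] $Y_0$ is the flat cone $\C^2/\Gamma$.
Each $Y_\kappa$ is an affine surface with at worst ADE singularities, whose regular points are the free $K$-orbits.
The quotient metric is hyperk\"ahler and asymptotic to $\C^2/\Gamma$.
We write $\Theta$ for its holomorphic volume form.
\item[(K2)] The family $\Y=\bigcup_\kappa Y_\kappa\subset\C^3\times\h$ is the pull-back by $\h\to\h/W$ of the weighted homogeneous semi-universal deformation of $Y_0$.
Every deformation of the germ $(Y_0,0)$ over a disc which has a simultaneous resolution is a pull-back of $\Y$.
\item[(K3)] $\Y$ has a simultaneous minimal resolution, which is a trivial $C^\infty$ bundle over $\h$.
Its fibers satisfy $H_2(\widetilde Y_\kappa;\Z)=\h_\Z$ and $\int_\theta\Theta=\langle\kappa,\theta\rangle$ for $\theta\in\h_\Z$.
\item[(K4)] The singular points of $Y_\kappa$ correspond bijectively to the irreducible components of $R\cap\kappa^\perp$.
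The exceptional curves over a singular point form a base of its component.
\end{enumerate}
\end{thm}

Two further structures come directly from the linear space $M$.
First, the centralizer $G$ of $\Gamma$ in $\mathrm{GL}(2;\C)$ acts on the factor $\C^2$ of $M$.
This action commutes with $K^\C$, and it multiplies the complex symplectic form and $\mu_\C$ by the determinant.
So $A\in G$ gives maps
\[
A:Y_\kappa\to Y_{(\det A)\kappa},\qquad A^*\Theta=(\det A)\,\Theta ,
\]
which extend the linear action on $Y_0$.
The group $G_1=G\cap\mathrm{SL}(2;\C)$ preserves every fiber.
The scalars $s\in\C^*\subset G$ act on the coordinates $y\in\C^3$ with positive integer weights, namely the degrees of the generators of $\C[z_1,z_2]^\Gamma$.

Second, the norm of $M$, restricted to $\mu_\R^{-1}(0)$, induces a continuous proper function $\rho$ on $\Y$.
It equals $|z|$ on $Y_0$, and it is smooth on $\Y$ near each regular point of a fiber.
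On $\mu_\R^{-1}(0)$ the form $d^c|m|^2$ annihilates the $K$-orbits and descends to $d^c\rho^2$.
Hence \textit{$\rho^2$ is a potential for Kronheimer's metric on every fiber}, and $(dd^c\rho^2)^2=\frac12\Theta\wedge\overline\Theta$.
By Lemma \ref{lem:MA}(2) this metric is an orbifold metric.
By Kempf--Ness \cite{KN}, the value of $\rho$ at a point of $Y_\kappa$ is the least norm of a point of $\mu_\C^{-1}(\kappa)$ above it.
This and homogeneity give
\begin{equation}\label{eq:rho}
A^*\rho\le\|A\|\rho,\qquad s^*\rho=|s|\rho,\qquad |\kappa|\le C\rho^2,\qquad |y|\le C\rho\ \text{ where }\rho\le1 .
\end{equation}
Homogeneity also shows that the singular points of $Y_\kappa$ lie in $\{\rho^2\le C|\kappa|\}$, since $Y_0$ is smooth away from its vertex.
We write $D_\kappa(r)=Y_\kappa\cap\{\rho\le r\}$.

\subsection{Ricci-flat metrics on degenerating K3 surfaces}

About the metrics $g_t$ we need only their behavior away from the singular points.
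Embed $\X$ in $\mathbb P^N\times\Delta$ by a power of $\mathcal L$.
Write $\omega_t=\omega_{FS}+dd^cu_t$ with $\sup u_t=0$, where $\omega_{FS}$ is the appropriate multiple of the Fubini--Study form.

\begin{thm}[{\cite[Theorem 1.4 and its proof]{RZ}; see also \cite{KT,DGG}}]\label{thm:RZ}
As $t\to0$, the functions $u_t$ are uniformly bounded and $\omega_t\to\omega_0$ smoothly on $X_0^{\mathrm{reg}}$.
\end{thm}

By elliptic estimates, $u_t$ subconverges smoothly on $X_0^{\mathrm{reg}}$.
Any limit differs from $u_0$ by a bounded pluriharmonic function on $X_0^{\mathrm{reg}}$, which must be constant.
So, after adding constants to the $u_t$, we have $u_t\to u_0$ on $X_0^{\mathrm{reg}}$.

\section{Bubbling trees of polarized K3 surfaces}\label{sec:trees}

No metric appears in this section.

\subsection{Localization of periods}

\begin{dfn}
A \textit{germ} $(\U,x,\Omega)$ is a smoothing $\U\to\Delta$ of an ADE singularity $x\in U_0$ which has a simultaneous resolution, together with a relative holomorphic volume form $\Omega$ on $\U\setminus\{x\}$.
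\end{dfn}

We take $U_t$, $t\neq0$, to be the Milnor fiber.
Then $H_2(U_t;\Z)$ is the lattice $\h_\Z$ spanned by the exceptional curves over $x$.
The \textit{period} of the germ is the holomorphic map $\zeta:\Delta\to\h$ with $\langle\zeta(t),\theta\rangle=\int_\theta\Omega_t$.
For the germ of $\X$ at $x_0$, this is the map $\zeta$ of the introduction.

By (K2), $\U$ is isomorphic to a neighborhood of the vertex in $\xi^*\Y$, for some holomorphic $\xi:\Delta\to\h$ with $\xi(0)=0$.
Then $\Omega=h\Theta$, and $h$ extends over $x$ as a unit by normality.
Composing with a scalar, we arrange that $h(x)=1$, and we call such an isomorphism a \textit{chart}.
For small $t\ne0$ any singular point of $Y_{\xi(t)}$ would lie in $U_t$, so $Y_{\xi(t)}$ is smooth.
In particular
\[
\xi(t)=t^k\eta(t),\qquad k\ge1,\quad\eta(0)\ne0 .
\]

Suppose that $k$ is even.
The scalar $t^{k/2}$ defines a holomorphic map $\beta:\eta^*\Y\to\xi^*\Y$, which is an isomorphism over $t\neq0$ and contracts $Y_{\eta(0)}$ to $x$.
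The \textit{blow-up} of the germ is
\[
\hU=\beta^{-1}(\U),\qquad \widehat\Omega=t^{-k}\beta^*\Omega=(h\circ\beta)\,\Theta .
\]
Its central fiber is all of $Y_{\eta(0)}$, and $\widehat\Omega_0=\Theta$.
Since $G$ commutes with $\beta$, composing the chart with an element of $G_1$ gives an isomorphic blow-up.

\begin{lem}\label{lem:period}
We have $\zeta(t)=t^k\eta(0)+O(t^{k+1})$.
If $x'\in Y_{\eta(0)}$ is the singular point given by a component $R'$ of $R\cap\eta(0)^\perp$, then $(\hU,x',\widehat\Omega)$ is a germ with period $t^{-k}\pi_{R'}\zeta(t)$.
\end{lem}

\begin{proof}
By (K3), a class $\theta\in\h_\Z$ is represented by a smooth family of compact cycles in $\widetilde Y_{\eta(t)}$.
The map $\beta$ preserves their homology class, because $\C^*$ is connected.
Hence
\[
t^{-k}\langle\zeta(t),\theta\rangle=\int_\theta\widehat\Omega_t\longrightarrow\int_\theta\Theta=\langle\eta(0),\theta\rangle .
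\]
The second claim follows from the first equality and (K4), by taking $\theta\in R'$.
\end{proof}

Applied after the base change $t=\tau^2$, the lemma shows that $k$ is the vanishing order of $\zeta$ whatever its parity.

\begin{rmk}
The notation $Y_{\zeta_v}$ presupposes an identification of $R_v$ with the root system in Theorem \ref{thm:K}.
We use the one given by the chart, and any other can be obtained by changing the chart.
Indeed, $W$ acts on $\Y$ by (K2), and the diagram symmetries are induced by the normalizer of $\Gamma$ in $\mathrm{SU}(2)$ \cite{Slo,Car}.
These automorphisms commute with the scalars, so they do not change the blow-up.
\end{rmk}

\subsection{Bubbling trees from blow-ups}\label{sec:tower}

Suppose first that all $k_v$ are even.
Blow up the germ of $\X$ at $x_0$, then blow up the germs at the singular points of the new central fiber, and continue.
By Lemma \ref{lem:period}, this is the recursion that defines $\PBT_\zeta$.
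We obtain a germ $(\U_v,x_v)$ for each vertex $v$, with these properties.
\begin{itemize}
\item The central fiber of $\hU_v$ is $Y_{\zeta_v}$.
\item The singular points of $Y_{\zeta_v}$ are the points $x_w$ for the children $w$ of $v$, and the $\U_w\subset\hU_v$ are disjoint neighborhoods of them.
\item For a child $w$ of $v$, the period of $\U_w$ is $t^{-k_v}\pi_{R_w}\zeta$.
Moreover $k_w>k_v$ and $\operatorname{rank}R_w<\operatorname{rank}R_v$.
\end{itemize}
Over $t\ne0$ we regard $\hU_v=\U_v$ as an open subset of $\X$.
These subsets are disjoint for incomparable vertices.

If some $k_v$ is odd, we make the same construction after the base change $t=\tau^2$.
In either case the sections we need are defined over the original disc.

\begin{lem}\label{lem:section}
For each $v$ there is a holomorphic section $\sigma_v$ of $\X\to\Delta$ such that $\sigma_v(t)$ converges in $\hU_v$ to a point of $Y_{\zeta_v}$.
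\end{lem}

\begin{proof}
In the even case, take a section of $\hU_v$ through a regular point of $Y_{\zeta_v}$ and map it down to $\X$.

In general, the families $\eta^*\Y$ and their charts can be taken over the $t$-disc, and $\tau$ enters only through the maps $\beta$.
For types $D$ and $E$ we have $-1\in\Gamma$, so all weights are even and $\beta$ is holomorphic in $t$.
It therefore suffices to treat a germ of type $A$ and its descendants.
Here
\[
\xi^*\Y=\Bigl\{y_1y_2=\prod_i\bigl(y_3-\xi_i(t)\bigr)\Bigr\},\qquad\sum_i\xi_i=0 ,
\]
and the sections $(0,0,\xi_i(t))$ lift to the sections $(0,0,\eta_i(t))$ of $\eta^*\Y$.
A singular point of $Y_{\eta(0)}$ has the form $(0,0,b)$.
Dividing $y_1$ by the factors which do not vanish there, and translating $y_3$, gives a chart at this point, up to a scalar.
In this chart the lifted sections through the point are again exactly the sections of the above form.
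By induction, every descendant is reached by one of the sections $(0,0,\xi_i(t))$.
\end{proof}

\section{Main result}\label{sec:main}

\textbf{Setting}: A \textit{metric germ} is a germ $(\U,x,\Omega)$ with the following additional data.
\begin{itemize}
\item For $t\ne0$, $U_t$ is an open subset of a compact Ricci-flat K\"ahler surface $(X_t,g_t)$, and $g_t$ has a potential $\phi_t$ on $U_t$.
\item As $t\to0$, $\phi_t$ converges locally uniformly on $U_0\setminus\{x\}$ to a bounded potential $\phi_0$.
\item $(dd^c\phi_t)^2=\frac{a_t}2\,\Omega_t\wedge\overline\Omega_t$, for constants $a_t\to a_0=1$.
\end{itemize}
By Theorem \ref{thm:RZ} and the paragraph after it, our K3 family defines a metric germ at $x_0$.

\subsection{Geometry of the bubbling limits}

\begin{dfn}
Let $Y_\kappa$ be smooth and $0<\e<1$.
A potential $\phi$ defined near $D_\kappa(1)$ is \textit{$\e$-close} if $(dd^c\phi)^2=e^F(dd^c\rho^2)^2$ with $F$ pluriharmonic, and
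\[
|F|\le\e\rho\ \text{ on }D_\kappa(1),\qquad|\phi-\rho^2|\le\e\ \text{ on }\{\rho=1\}.
\]
\end{dfn}

For such $\phi$ we have $1-\e\le e^{F/2}\le1+\e$.
The maximum principle, applied to $\phi$ and $(1\pm\e)\rho^2$, gives
\begin{equation}\label{eq:inside}
|\phi-\rho^2|\le2\e\quad\text{on all of }D_\kappa(1).
\end{equation}

\begin{lem}\label{lem:improve}
There are $\lambda,\e_0\in(0,1)$ and $C_0$, depending only on $\Gamma$, with the following property.
Let $\phi$ be $\e$-close on $Y_\kappa$, where $\e,|\kappa|\le\e_0$.
Then there are a pluriharmonic function $\psi$ on $Y_\kappa$ and $A\in G_1$ with $\|A^{\pm1}\|\le e^{C_0\e}$ such that
\[
\lambda^{-2}(\lambda A)^*(\phi-\psi)\quad\text{is $\tfrac\e2$-close on }Y_{\kappa/\lambda^2}.
\]
\end{lem}

\begin{proof}
Consider smooth functions on the unit ball of $\C^2$ with
\begin{equation}\label{eq:poisson}
u_{1\bar1}+u_{2\bar2}=F,\qquad F\text{ harmonic},\qquad|F|\le|z|,\qquad|u|\le2 .
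\end{equation}
Let $P$ be the second order Taylor polynomial of $u$ at $0$.
Interior estimates give an absolute constant $C_0\ge1$ with $\|(u_{a\bar b}(0))\|\le C_0$ and $|u-P|\le C_0|z|^3$ for $|z|\le\frac12$.
Put $\lambda=1/(4C_0)$.

If no $\e_0$ works, there are counterexamples $\phi_j$ with $\e_j\to0$ and $\kappa_j\to0$.
Set $u_j=(\phi_j-\rho^2)/\e_j$, so that $|u_j|\le2$ by \eqref{eq:inside}.
Locally $e^{F_j}=|h_j|^2$ with $h_j\to1$ holomorphic.
So Lemma \ref{lem:MA}(1) shows that $\phi_j\to|z|^2$ smoothly on $\{0<|z|<1\}\subset Y_0$.
By \eqref{eq:linear},
\[
dd^c(\phi_j+\rho^2)\wedge dd^cu_j=\e_j^{-1}(e^{F_j}-1)\,(dd^c\rho^2)^2 .
\]
The functions $F_j/\e_j$ are pluriharmonic and bounded by $\rho$.
By Schauder estimates, a subsequence of $(u_j,F_j/\e_j)$ converges smoothly to a $\Gamma$-invariant solution $(u,F)$ of \eqref{eq:poisson} on the punctured ball.
Being bounded, $F$ and then $u$ extend smoothly over $0$.

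Write $P=\re Q+\langle Hz,z\rangle$, where $Q$ is a $\Gamma$-invariant holomorphic polynomial and $H$ is a Hermitian matrix commuting with $\Gamma$.
As a polynomial in $y$, the function $Q$ extends to $\Y$.
Since $\operatorname{tr}H=F(0)=0$, the matrix $A_j=\exp(-\e_jH/2)$ lies in $G_1$, and $\|A_j^{\pm1}\|\le e^{C_0\e_j}$.
Put $\psi_j=\e_j\re Q$.
Because $\rho^2$ is smooth on $\Y$ near $Y_0\setminus\{0\}$, we have, uniformly on $\{\rho=\lambda\}$,
\[
\frac{A_j^*(\phi_j-\psi_j)-\rho^2}{\e_j}
=A_j^*(u_j-\re Q)+\frac{A_j^*\rho^2-\rho^2}{\e_j}
\longrightarrow u-\re Q-\langle Hz,z\rangle .
\]
The limit is $u-P$, whose absolute value is at most $C_0\lambda^3=\lambda^2/4$.
So for large $j$ the potential $\lambda^{-2}(\lambda A_j)^*(\phi_j-\psi_j)$ is within $\e_j/2$ of $\rho^2$ on $\{\rho=1\}$.
Its function $F$ is $(\lambda A_j)^*F_j$, which is bounded by $2\lambda\e_j\rho\le\e_j\rho/2$.
Thus $\phi_j$ is not a counterexample.
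\end{proof}

\begin{prop}\label{prop:estimate}
There are $\e_1,C>0$, depending only on $\Gamma$, with the following property.
If $\phi$ is $\e$-close on $Y_\kappa$ with $\e\le\e_1$, then for every $r\in(0,\frac12]$ there is a pluriharmonic function $\psi$ on $Y_\kappa$ with
\[
|\phi-\psi-\rho^2|\le C\e r^2\quad\text{on }D_\kappa(r).
\]
\end{prop}

\begin{proof}
We may assume that $D_\kappa(r)$ is not empty, so $|\kappa|\le Cr^2$ by \eqref{eq:rho}.
Let $n\ge0$ be the first integer with $\lambda^{n+1}<2r$ or $|\kappa|>\e_0\lambda^{2n}$.
Then $2r\le\lambda^n\le Cr$, and Lemma \ref{lem:improve} can be applied $n$ times.
We obtain $\psi$ and $A\in G_1$ for which $\lambda^{-2n}(\lambda^nA)^*(\phi-\psi)$ is $\e$-close.
As the error is halved at each step, $\|A^{\pm1}\|\le e^{2C_0\e}$, which is at most $2$ if $\e_1$ is small.
Now \eqref{eq:inside} and \eqref{eq:rho} give, on $D_\kappa(r)$,
\[
|\phi-\psi-(A^{-1})^*\rho^2|\le2\e\lambda^{2n}\le C\e r^2,\qquad|(A^{-1})^*\rho^2-\rho^2|\le C\e r^2 .\qedhere
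\]
\end{proof}

\begin{prop}\label{prop:limit}
Take a metric germ and a chart.
After composing the chart with an element of $G_1$, the following hold.
\begin{enumerate}
\item With $\psi$ ranging over pluriharmonic functions, and $\sup\varnothing=0$,
\[
r^{-2}\inf_\psi\sup_{D_{\xi(t)}(r)}|\phi_t-\psi-\rho^2|\longrightarrow0\qquad\text{as }(t,r)\to(0,0),\ t\neq0 .
\]
\item Let $t_j,s_j\to0$ in $\C^*$, with $\kappa_j=s_j^{-2}\xi(t_j)\to\kappa$.
If $q_j\in Y_{\kappa_j}$ converge in $\Y$ to $q\in Y_\kappa$, then
\[
(X_{t_j},|s_j|^{-2}g_{t_j},s_j\cdot q_j)\longrightarrow(Y_\kappa,q).
\]
For two such sequences of points, the rescaled distance between them converges to the distance between their limits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:MA}(2), $\phi_0$ lifts to a potential near $0\in\C^2$.
So $\phi_0=\re Q+\langle Hz,z\rangle+O(|z|^3)$, where $Q$ is an invariant polynomial and $H>0$ commutes with $\Gamma$.
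Also $\det H=|h(x)|^2=1$.
Composing the chart with $H^{1/2}\in G_1$, we may assume that $H$ is the identity.

Extend $h$ to a holomorphic function $h(y,t)$ near $0\in\C^3\times\Delta$, and put $b_t=a_t^{1/2}|h(0,t)|$, so that $b_t\to1$.
Then $(dd^c\phi_t/b_t)^2=e^{F_t}(dd^c\rho^2)^2$, where
\[
F_t=\log|h(y,t)/h(0,t)|^2,\qquad|F_t|\le C|y|\le C'\rho .
\]
Given $\e\le\e_1$, fix $r_0$ so small that $C'r_0\le\e$ and that $|\phi_0-\re Q-\rho^2|<\e r_0^2$ on $\{\rho=r_0\}$.
Then $r_0^{-2}r_0^*(\phi_t/b_t-\re Q)$ is $\e$-close for all small $t\neq0$.
By Proposition \ref{prop:estimate}, the quantity in (1) is at most $Cb_t\e+|b_t-1|$ for these $t$ and all $r\le r_0/2$.
This proves (1).

(2) Fix $N$ and take $r=N|s_j|$ in (1).
We see that on $D_{\kappa_j}(N)$ the metric $|s_j|^{-2}s_j^*g_{t_j}$ has a potential whose difference from $\rho^2$ tends to $0$ uniformly.
By Lemma \ref{lem:MA}(1), these metrics converge smoothly to Kronheimer's metric on $Y_\kappa^{\mathrm{reg}}$.

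The singular points are handled by a standard volume argument (compare \cite[Section 2.2]{Tazoe}).
A small ball in $\C^3$ about a singular point cuts out sets $V\subset Y_\kappa$ and $V_j\subset Y_{\kappa_j}$.
Since the point is an orbifold point, the volume and diameter of $V$ tend to $0$ as the ball shrinks, and so does $\limsup_j\operatorname{diam}\partial V_j$.
Stokes' theorem, applied to the potentials, gives $\operatorname{Vol}V_j\to\operatorname{Vol}V$.
Apply the Bishop--Gromov inequality in $X_{t_j}$, comparing with a fixed ball in the region of smooth convergence.
It shows that a ball of radius $\delta\le1$ centered within distance $1$ of $\partial V_j$ has volume at least $\delta^4/C$, for large $j$, with $C$ independent of $V$.
Therefore every point of $V_j$ lies within $(C\operatorname{Vol}V_j)^{1/4}$ of $\partial V_j$.
So $\limsup_j\operatorname{diam}V_j$ also tends to $0$ as the ball shrinks.

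Paths of bounded length can now be transferred in both directions between the complete space $Y_\kappa$ and $X_{t_j}$.
Outside the sets $V$ and $V_j$ we use the smooth convergence.
The part of a path between its first and last visit to one of these sets is replaced by a short path.
The increase in length is arbitrarily small, which proves (2).
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $\sigma_v$ be the section of Lemma \ref{lem:section}, and put $c_v(t)=|t|^{-k_v/2}$.
Then $(X_t,c_v(t)^2g_t,\sigma_v(t))$ converges to $Y_{\zeta_v}$, and $t^{-k_v}\Omega_t$ converges to its holomorphic volume form.
The map
\[
f:\PBT_\zeta\to\MBT_{x_0},\qquad f(v)=[(\sigma_v,c_v)],
\]
is an isomorphism of posets.
\end{thm}

\begin{proof}
The base change $t=\tau^2$ affects neither the limit of a pair $(\sigma,c)$ nor the relation $\ge$ between pairs.
Since the $\sigma_v$ are defined over the original disc, we may assume that all $k_v$ are even.

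Let $\U$ be a metric germ, with blow-up given by $t^{k/2}$.
Take $r=N|t|^{k/2}$ in Proposition \ref{prop:limit}(1), with $N$ large.
Near the singular points of the central fiber of $\hU$, the metrics $|t|^{-k}g_t$ then have potentials converging uniformly to $\rho^2$.
These solve the Monge--Amp\`ere equation for $\widehat\Omega$, with the same constants $a_t$.
So the germs of $\hU$ at these points are metric germs for $|t|^{-k}g_t$.
By induction every $\U_v$ is a metric germ, and Proposition \ref{prop:limit}(2) gives the following.
\begin{itemize}
\item[($*$)] If $p_j\in X_{t_j}$ converge in $\hU_v$ to $p\in Y_{\zeta_v}$, then $(X_{t_j},c_v(t_j)^2g_{t_j},p_j)\to(Y_{\zeta_v},p)$.
For two such sequences, the rescaled distance converges to the distance between the limits.
\end{itemize}
Together with $\widehat\Omega_0=\Theta$, this proves the convergence statements.

The space $Y_{\zeta_v}$ is not a cone.
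Otherwise it would be contractible, so $H_2(\widetilde Y_{\zeta_v})$ would be spanned by exceptional curves, and (K4) would give $\zeta_v=0$.
Thus $f$ is well defined.

\textbf{Order and injectivity}:
Let $o$ be the least vertex with $o\ge v$ and $o\ge w$.
Both $\sigma_v$ and $\sigma_w$ converge in $\hU_o$.
By ($*$), $c_o\,d_{g_t}(\sigma_v,\sigma_w)$ has a finite limit $\ell$.
\begin{itemize}
\item If $v\ge w$, then $o=v$ and $k_v\le k_w$, so $f(v)\ge f(w)$.
\item If $v<w$, then $c_v/c_w\to\infty$.
\item If $v$ and $w$ are incomparable, the two sections converge to different singular points of $Y_{\zeta_o}$.
So $\ell>0$, and $c_v\,d_{g_t}(\sigma_v,\sigma_w)\to\infty$ because $k_v>k_o$.
\end{itemize}
Hence $f(v)\ge f(w)$ if and only if $v\ge w$.
In particular $f$ is injective.

\textbf{Surjectivity}:
Let $t_j\to0$, let $p_j\in X_{t_j}$ tend to $x_0$, and let $c_j\to\infty$.
We claim that along a subsequence one of the following holds.
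\begin{itemize}
\item[(a)] $(X_{t_j},c_j^2g_{t_j},p_j)$ converges to a flat cone, possibly $\C^2$.
\item[(b)] For some $v$, the points $p_j$ converge in $\hU_v$, and $c_j/c_v(t_j)$ has a finite positive limit.
\end{itemize}
We prove this for all the metric germs $\U_v$ and their subtrees, by induction on the rank.
Take the chart of Proposition \ref{prop:limit}, with $\xi=t^k\eta$, and put $r_j=\max\{\rho(p_j),1/c_j\}$.
Then $r_j\to0$, and $|t_j|^{k/2}\le Cr_j$ by \eqref{eq:rho}.
We pass to subsequences freely.

Suppose that $|t_j|^{k/2}/r_j\to0$.
Apply Proposition \ref{prop:limit}(2) with $s_j=r_j$ and $\kappa=0$; the points $r_j^{-1}\cdot p_j$ converge to some $q\in\C^2/\Gamma$.
If $c_jr_j\ge1$ is bounded, the limit at scale $c_j$ is $\C^2/\Gamma$.
If $c_jr_j\to\infty$, then $\rho(q)=1$, so $q$ is regular and the limit is $\C^2$.
Thus (a) holds.

Otherwise $r_j$ is comparable to $|t_j|^{k/2}$.
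Then $p_j$ converges in $\hU$ to some $q\in Y_{\eta(0)}$, and $c_j'=c_j|t_j|^{k/2}$ is bounded away from $0$.
If $c_j'$ is bounded, (b) holds for the root.
If $c_j'\to\infty$ and $q$ is regular, the limit is $\C^2$.
If $c_j'\to\infty$ and $q$ is singular, apply the induction hypothesis to $(p_j,c_j')$ in the metric germ of $\hU$ at $q$.
This proves the claim.

Now let $(\sigma,c)$ represent an element of $\MBT_{x_0}$, with limit $B$.
Alternative (a) never occurs for $p_j=\sigma(t_j)$ and $c_j=c(t_j)$.
Let $S$ be the set of vertices that occur in (b) for some sequence $t_j\to0$.
By ($*$), each $Y_{\zeta_v}$ with $v\in S$ is homothetic to $B$.
These spaces therefore have the same asymptotic cone, and the $R_v$ have the same rank.
So the vertices in $S$ are pairwise incomparable, and the open sets $\U_v$, $v\in S$, are disjoint over $t\ne0$.
By the claim, $\sigma$ maps a small punctured disc into their union.
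The punctured disc is connected, so $S$ consists of a single vertex $v$.

By (b) and ($*$), every sequence $t_j\to0$ now has a subsequence along which $c/c_v$, $c_v/c$ and $c_v\,d_{g_t}(\sigma,\sigma_v)$ are bounded.
So these three functions are bounded as $t\to0$, that is, $[(\sigma,c)]=f(v)$.
\end{proof}

\begin{rmk}
The claim in the last step allows arbitrary base points and scales.
It shows that every subsequential bubbling limit at $x_0$ is a flat cone or, up to scale, one of the $Y_{\zeta_v}$.
This recovers \cite[Corollary 1]{Tazoe}.
\end{rmk}

\section{Examples}\label{sec:examples}

\begin{eg}
Let $R$ be of type $D_4$, with central simple root $\theta_0$ and outer simple roots $\theta_1,\theta_2,\theta_3$.
Suppose that $\langle\zeta(t),\theta_i\rangle=t^{i+1}$.
The leading coefficient of $\zeta$ is orthogonal exactly to the roots $\pm\theta_1,\pm\theta_2,\pm\theta_3$.
So the first bubble appears at length scale $|t|^{1/2}$ and has three $A_1$ points.
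Eguchi--Hanson spaces appear at these points, at length scales $|t|$, $|t|^{3/2}$ and $|t|^2$.
\end{eg}

\begin{eg}
The choice of section matters, even for the root of the tree.
Suppose that a chart is $y_1y_2=y_3^2-t^4$, so that $k=2$.
Along the section $(0,0,t^2)$, the metrics $|t|^{-2}g_t$ converge to the Eguchi--Hanson metric.
The section $(t,t-t^3,t)$ also passes through $x_0$, but along it $\rho$ is comparable to $|t|^{1/2}$.
The first case in the proof of surjectivity shows that the same metrics converge to $\C^2$ along this section.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Bando} S. Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. \textbf{42} (1990), 205--216 and 587--588.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

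\bibitem{BR} O. Biquard and Y. Rollin, \emph{Smoothing singular constant scalar curvature K\"ahler surfaces and minimal Lagrangians}, Adv. Math. \textbf{285} (2015), 980--1024.

\bibitem{dBS} M. de Borbon and C. Spotti, \emph{Some models for bubbling of (log) K\"ahler--Einstein metrics}, arXiv:2309.03705.

\bibitem{Bri} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem{Caf} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{Car} A. Caradot, \emph{Inhomogeneous Kleinian singularities and quivers}, Banach Center Publ. \textbf{113} (2017).

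\bibitem{CS} H. Cassens and P. Slodowy, \emph{On Kleinian singularities and quivers}, Singularities (Oberwolfach, 1996), Progr. Math. \textbf{162}, Birkh\"auser, 1998, 263--288.

\bibitem{CSz} S.-K. Chiu and G. Sz\'ekelyhidi, \emph{Higher regularity for singular K\"ahler metrics}, Duke Math. J. \textbf{172} (2023); arXiv:2202.11083.

\bibitem{DGG} E. Di Nezza, V. Guedj and H. Guenancia, \emph{Families of singular K\"ahler--Einstein metrics}, J. Eur. Math. Soc. \textbf{25} (2023), 2697--2762.

\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, I, Acta Math. \textbf{213} (2014), 63--106; II, J. Differential Geom. \textbf{107} (2017), 327--371.

\bibitem{HS} H.-J. Hein and S. Sun, \emph{Calabi--Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES \textbf{126} (2017), 73--130.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

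\bibitem{KT} R. Kobayashi and A. Todorov, \emph{Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics}, Tohoku Math. J. \textbf{39} (1987), 341--363.

\bibitem{Kro1} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem{Kro2} P. B. Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. \textbf{29} (1989), 685--697.

\bibitem{Nakajima} H. Nakajima, \emph{Hausdorff convergence of Einstein 4-manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988), 411--424.

\bibitem{Odaka} Y. Odaka, \emph{Algebraic geometry of bubbling K\"ahler metrics}, arXiv:2406.14518.

\bibitem{RZ} X. Rong and Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi--Yau manifolds}, with an appendix by M. Gross, J. Differential Geom. \textbf{89} (2011), 233--269.

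\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Slo} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem{Sun} S. Sun, \emph{Bubbling of K\"ahler--Einstein metrics}, arXiv:2303.11309.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Uniqueness of some Calabi--Yau metrics on $\mathbf C^n$}, Geom. Funct. Anal. \textbf{30} (2020), 1152--1182.

\bibitem{Tazoe} I. Tazoe, \emph{Bubbling limits of non collapsing polarized K3 surfaces}, arXiv:2512.16320.

\end{thebibliography}

\end{document}
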